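\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\def\p{\partial}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\yy{\langle y\rangle}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\Lip{\mathrm{Lip}}
\def\ul{\mathrm{ul}}
\def\ii{\mathrm{i}}

\begin{document}
\title{Local well-posedness for general outer flows and global weak solutions of the two-dimensional inhomogeneous Prandtl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study monotone solutions of the unsteady Prandtl equations with a transported density. Gao, Peng and Yao proved local well-posedness in a weighted $H^6$ space when the outer flow is constant. Our first result is local well-posedness for every smooth positive Bernoulli flow. It needs any number $s>2$ of derivatives and allows every algebraic or exponential matching rate. Our second result is the global existence of weak solutions in Crocco variables for a constant outer flow, with large data and a merely measurable density. Finally, an example shows that the decay required of the density is sharp in the scale of powers, and that a favourable pressure gradient can destroy monotonicity in finite time.
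\end{abstract}

\tableofcontents

\section{Introduction}

On $\T\times\mathbb R^+$ we consider the system
\begin{equation}\label{Pr}
\left\{\begin{aligned}
&\p_t\rho+u\p_x\rho+v\p_y\rho=0,\\
&\rho(\p_tu+u\p_xu+v\p_yu)-\p_y^2u+P=0,\\
&\p_xu+\p_yv=0,\\
&(u,v)|_{y=0}=0,\qquad \lim_{y\to\infty}(\rho,u)=(\rho_e,u_e),\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
Here $P=\p_xp$ is the pressure gradient. An \emph{outer flow} is a triple $(\rho_e,u_e,P)$ of smooth functions on $[0,T_e]\times\T$, with $\rho_e,u_e>0$, that obeys Bernoulli's law
\begin{equation}\label{Be}
\p_t\rho_e+u_e\p_x\rho_e=0,\qquad \rho_e(\p_tu_e+u_e\p_xu_e)+P=0.
\end{equation}
We first recall what is known.

\medskip\noindent\textbf{(I) Results for constant density}

Oleinik obtained local solutions under the condition $\p_yu>0$ by the Crocco transformation; see \cite{OS}. Energy proofs are due to Alexandre, Wang, Xu and Yang \cite{AWXY} and to Masmoudi and Wong \cite{MW}. Chen, Wang and Zhang \cite{CWZ} lowered the regularity. Non-degenerate critical points cause linear ill-posedness \cite{GD}, while certain degenerate ones are allowed in \cite{ZW}.

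For a favourable pressure gradient and inflow data, Xin and Zhang \cite{XZ} constructed global weak solutions in Crocco variables. Their uniqueness and interior regularity are treated in \cite{XZZ}. For a constant outer flow, Jia, Lei and Yuan \cite{JLY} recently obtained global classical solutions that are smooth up to the wall.

\medskip\noindent\textbf{(II) Results for variable density}

In the isentropic compressible layer of \cite{WXY} the density is given by the outer flow. For \eqref{Pr}, where it is an unknown, the only well-posedness result we know is that of Gao, Peng and Yao \cite[Theorem 1.1]{GPY}. It is local in time. It assumes a constant outer flow, which is essential to their proof \cite[Remark 1.2]{GPY}, and weighted $H^6$ data with $\p_yu_0\asymp\yy^{-\sigma}$, $\sigma>2$, and $\rho_0-\rho_e=O(\yy^{-\sigma})$.

\emph{Our aim is to extend this theorem to all outer flows and rougher data, and to continue its solutions for all time as weak solutions.} We do not discuss the steady problem, which is also treated in \cite{GPY}.

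\medskip\noindent\textbf{Definitions.}
Write $\yy=1+y$. We call $u\in C^1$ \emph{monotone} if $\p_yu>0$ for $y\ge0$, $u|_{y=0}=0$ and $u\to u_e$ as $y\to\infty$. For such $u$ set
\begin{equation}\label{var}
\xi=-\log\Big(1-\frac u{u_e}\Big),\quad q=\frac{\p_yu}{u_e-u},\quad
\theta=\frac{u_e}{u_e-u}\Big(\frac1\rho-\frac1{\rho_e}\Big),\quad b=(\p_t+u\p_x+v\p_y)\xi .
\end{equation}
We regard $Z=(q,\theta)$ and $b$ as functions of $t$ and $(x,\xi)\in\Omega=\T\times\mathbb R^+$, and write $\nabla=(\p_x,\p_\xi)$. For integers $j,m\ge0$ let
\[
\Omega_j=\{(x,\xi)\in\Omega:|\xi-2j|<2\},\qquad \|f\|_m=\sup_j\|f\|_{H^m(\Omega_j)},\qquad \|f\|_\Lip=\|f\|_{W^{1,\infty}(\Omega)}.
\]
The spaces $H^s_\ul$ are defined in the same way. For $2<s<3$, the uniformly local Besov space $B^s_\ul$ (of type $B^s_{2,\infty}$) has the norm
\[
\|f\|_{B^s_\ul}=\sup_{n\ge0}\ \inf_{h\in H^3_\ul}\big(2^{ns}\|f-h\|_0+2^{-n(3-s)}\|h\|_3\big).
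\]
One has $H^s_\ul\subset B^s_\ul\subset C^1_b$, where the subscript $b$ means that all the derivatives concerned are bounded. Put
\[
K_T=\sup_{t\le T}\Big(\|Z\|_\Lip+\|\rho\|_{L^\infty}+\|1/q\|_{L^\infty(\Omega_0)}\Big)+\sup_j\|\nabla b\|_{L^2(0,T;L^\infty(\Omega_j))}.
\]
Thus $K_0$ depends only on the data.

A solution is \emph{classical} if $\rho,u\in C^1$ and $\p_y^2u,v,\p_yv$ are continuous. The \emph{compatibility condition of order $l$} is $\p_t^lb=0$ at $t=\xi=0$, with time derivatives computed from the equations. For $l=0$ it reads $\p_y^2u_0|_{y=0}=P|_{t=0}$. Constants may depend on the outer flow. Throughout, $\chi$ is an even smooth function with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

\begin{theo}[Local well-posedness for a general outer flow]\label{T1}
Let $2<s<3$ and let $(\rho_e,u_e,P)$ be any outer flow. Suppose that $u_0$ is monotone, that $\rho_0$ is positive and bounded, and that
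\[
Z_0\in B^s_\ul,\qquad \p_y^2u_0|_{y=0}=P|_{t=0}.
\]
There is $T>0$, depending only on $s$, the outer flow and an upper bound for $\|Z_0\|_{B^s_\ul}+K_0$, with the following properties.
\begin{itemize}
\item[(i)] Problem \eqref{Pr} has a monotone classical solution on $[0,T]$ with $K_T<\infty$ and $Z\in L^\infty(0,T;B^s_\ul)\cap C([0,T];C_b^1)$.
\item[(ii)] It is the only monotone classical solution with $K_T<\infty$. Two such solutions with $K_T\le M$ satisfy $\sup_{t\le T}\|Z-Z'\|_0\le C_M\|Z_0-Z_0'\|_0$.
\item[(iii)] If $Z_0\in H^m_\ul$ for an integer $m\ge3$, and the compatibility conditions of all orders $l$ with $2l+1<m$ hold, then $Z\in L^\infty(0,T;H^m_\ul)$.
\end{itemize}
\end{theo}

\begin{rema}\label{R1}
The hypothesis $Z_0\in B^s_\ul$ holds if, for some $\sigma>1$ and all $|\alpha|\le3$,
\[
\p_yu_0\ge c\yy^{-\sigma},\quad |\p_x^{\alpha_1}\p_y^{\alpha_2+1}u_0|\le C\yy^{-\sigma-\alpha_2},\quad |\p_x^{\alpha_1}\p_y^{\alpha_2}(\rho_0-\rho_e|_{t=0})|\le C\yy^{1-\sigma-\alpha_2}.
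\]
It also holds if all three powers of $\yy$ are replaced by $e^{-\lambda y}$, $\lambda>0$. Moreover, it holds with some $s>2$ for all data of \cite[Theorem 1.1]{GPY}, where the condition $\p_y^2u_0|_{y=0}=0$ is implicit. See Appendix \ref{AppA}. The rate $\p_yu\asymp\yy^{-\sigma}$ persists, by \eqref{pos} below. Our higher norms differ from the weighted $H^6$ norm of \cite{GPY}.
\end{rema}

Next let the outer flow be constant, normalised to $(\varrho_\infty,1,0)$. In the Crocco variables $\eta=u\in(0,1)$, $w=\p_yu$, and with $\cL=\p_t+\eta\p_x$, problem \eqref{Pr} reads
\begin{equation}\label{Cr}
\cL\frac1w+\p_\eta\frac{w_\eta}\rho=0,\qquad \cL\frac\rho w+\p_\eta w_\eta=0,\qquad w_\eta|_{\eta=0}=0,\quad w|_{\eta=1}=0 .
\end{equation}
Let $S=\T\times[0,1)$. A \emph{global weak solution} is a pair $(w,\rho)$ such that:
\begin{itemize}
\item $w>0$ and $\rho>0$, and $w,\rho,1/\rho$ are bounded;
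\item $1/w$ and $w_\eta$ belong to $L^2_{\rm loc}([0,\infty)\times S)$;
\item $\p_\eta w^{3/2}\in L^2((0,\infty)\times S)$, and $w^{3/2}$ has zero trace on $\eta=1$;
\item for all $\varphi\in C^1_c([0,\infty)\times S)$ and $k=0,1$,
\end{itemize}
\[
\int_0^\infty\!\!\int_S\rho^k\Big(\frac{\cL\varphi}w+\frac{w_\eta}\rho\varphi_\eta\Big)+\int_S\frac{\rho_0^k}{w_0}\,\varphi|_{t=0}=0 .
\]

\begin{theo}[Global weak solutions for a constant outer flow]\label{T2}
Let $\rho_0$ be measurable, and let $\rho_0$ and $\varrho_\infty$ take values in $[\rho_-,\rho_+]\subset(0,\infty)$. Let $0<w_0\in L^\infty(S)$ with $1/w_0\in L^\infty_{\rm loc}(S)$. Then \eqref{Cr} has a global weak solution with $w\le\|w_0\|_{L^\infty}$ and $\rho_-\le\rho\le\rho_+$. For almost every $t$,
\begin{equation}\label{en}
\int_Sw(t)+2\int_0^t\!\!\int_S\frac{ww_\eta^2}\rho\le\int_Sw_0,\qquad
\int_S\frac{(\rho-\varrho_\infty)^2}{w}(t)\le\int_S\frac{(\rho_0-\varrho_\infty)^2}{w_0}\in[0,\infty].
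\end{equation}
\end{theo}

\begin{rema}
Since $dy=d\eta/w$, the inequalities \eqref{en} control $\|\p_yu\|_{L^2}$ and $\|\rho-\varrho_\infty\|_{L^2}$ in the physical variables. For a solution from Theorem \ref{T1}, the functions $w=(1-\eta)q$ and $w_\eta=q_\xi-q$ are bounded. Applying Theorem \ref{T2} at time $T$ therefore extends it to a global weak solution.
\end{rema}

The last result concerns two of the hypotheses: the bound $\rho_0-\rho_e=O(u_e-u_0)$ in Theorem \ref{T1}, and $P=0$ in Theorem \ref{T2}.

\begin{theo}[Loss of monotonicity]\label{T3}
Take the favourable outer flow $(\rho_e,u_e,P)=(1,1+2t,-2)$ and the data
\[
u_0=1-\yy^{-1},\qquad \rho_0=1-\kappa\yy^{-\nu},\qquad 0<\kappa<1,\quad 0<\nu\le1 .
\]
Let $u$ be a bounded $x$-independent classical solution.
\begin{itemize}
\item[(i)] If $\nu<1$, then $u$ is not monotone at any time $t>0$.
\item[(ii)] If $\nu=1$, then $u$ is not monotone at any time $t>1/(2\kappa)$. These data satisfy Theorem \ref{T1}, and its solution cannot be continued beyond $1/(2\kappa)$ in the class of Theorem \ref{T1}(ii).
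\end{itemize}
\end{theo}

\begin{rema}
We do not prove that smooth data give globally smooth solutions when $P=0$, nor that the weak solutions are unique. Theorem \ref{T1} requires $q_0$ to be bounded, so Gaussian matching rates are covered only by Theorem \ref{T2}.
\end{rema}

Section \ref{S2} explains the method. Sections \ref{S3} and \ref{S4} prove Theorem \ref{T1}, Section \ref{S5} proves Theorem \ref{T2}, and Section \ref{S6} proves Theorem \ref{T3}. The appendices contain standard inequalities and the treatment of the data.

\section{Difficulties and outline of the approach}\label{S2}

\subsection{General outer flows}

When $P\ne0$, the vorticity equation acquires the term $P\p_y\rho/\rho^2$, and $\p_y^2u$ no longer vanishes at the wall. When $\p_x\rho_e\neq0$, one cannot expect $\rho-\rho_e$ to decay faster than $u_e-u$. The variables \eqref{var}, a logarithmic version of Crocco's, are adapted to these facts. Put
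\[
a=u_e(1-e^{-\xi}),\qquad r_e=1/\rho_e,\qquad r=1/\rho=r_e+e^{-\xi}\theta,\qquad D=\p_t+a\p_x+b\p_\xi .
\]
Then $D$ is the material derivative, $u=a$, $\p_yu=u_ee^{-\xi}q$ and $\p_y^2u=u_ee^{-\xi}(qq_\xi-q^2)$. By \eqref{Be},
\[
Du_e=-r_eP-u_ee^{-\xi}\p_xu_e,\qquad Dr_e=-u_ee^{-\xi}\p_xr_e .
\]
The physical height is $Y=\int_0^\xi d\xi'/q$, and $v=DY$. Hence the relation $v=-\p_x\int_0^yu\,dy'$ is equivalent to
\begin{equation}\label{Y}
\p_tY+\p_x\int_0^\xi\frac aq\,d\xi'+\frac bq=0 .
\end{equation}
Differentiate \eqref{Y} in $\xi$, evaluate it at $\xi=0$, and expand the equations $Dr=0$ and $Da=r(\p_y^2u-P)$. This gives
\begin{equation}\label{sys}
Dq=q(b_\xi+a_x),\qquad D\theta=b\theta+u_e\p_xr_e,\qquad b=rq\,q_\xi+\beta(Z),\qquad b|_{\xi=0}=0,
\end{equation}
where $\beta(Z)=-rq^2-(P/u_e)(\theta+r_e)+a_x$. At $\xi=0$ one has $b=r(qq_\xi-q^2-P/u_e)$.

Conversely, suppose that $(Z,b)$ solves \eqref{sys} with $Z\in C([0,T];C^1_b)$, $q>0$, $r>0$ and $K_T<\infty$. Then $b$ and $\p_t\theta$ are continuous, and \eqref{Y} holds, so $Y\in C^1$. Since $q$ is bounded, $Y(t,x,\cdot)$ is a diffeomorphism of $[0,\infty)$. Reversing the computation gives a monotone classical solution of \eqref{Pr}. It therefore suffices to solve \eqref{sys}.

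System \eqref{sys} is local, and the energy estimate for $q$ dissipates exactly the flux $b$ that transports $\theta$. Away from the wall this uses no lower bound on $q$, so no weights or decay rates enter. We will also use the linearisation
\begin{equation}\label{lin}
\bar Dq=\bar q(b_\xi+a_x),\qquad \bar D\theta=\bar b\bar\theta+u_e\p_xr_e,\qquad b=\bar r\bar q\,q_\xi+\beta(\bar Z),\qquad b|_{\xi=0}=0,
\end{equation}
where $\bar D=\p_t+a\p_x+\bar b\p_\xi$ and $\bar b|_{\xi=0}=0$. For both systems, a bound on $K_T$ is understood to include the positivity of $r=1/\rho$, and of $q$ on $\Omega_0$.

We prove estimates that are linear in the top norm, with constants depending only on $K_T$. Boundary terms are reduced by means of the equation, an idea from \cite{MW} that is also used in \cite{GPY}. We then reach $s>2$ by the regularisation argument of Bona and Smith \cite{BS}, in its dyadic form \cite{IT}.

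\subsection{Global solutions}

The conservative form of the equation for $1/w$ is familiar from the case of constant density \cite{XZ,JLY}. The new difficulty is the quotient $w_\eta/\rho$ in \eqref{Cr}, because both $w_\eta$ and $\rho$ converge only weakly. The div--curl lemma of Murat and Tartar \cite{Mu,Ta} would handle it if there were no dependence on $x$.

Let $k$ and $\zeta$ be the frequencies dual to $x$ and $\eta$. A div--curl argument survives where $|\zeta|\gg|k|^{1/3}$. Velocity averaging \cite{GLPS,DL,Bo} gives compactness of $\rho/w$ where $|\zeta|\ll|k|^{1/2}$. These regions overlap, and we cut at $|\zeta|\sim|k|^{2/5}$. The averaging step is done with a multiplier, in the spirit of \cite{JLT}.

\section{A priori estimates for the transformed system}\label{S3}

Define
\[
N_m(Z,b)^2=\sup_j\Big(\sup_{t\le T}\|Z\|^2_{H^m(\Omega_j)}+\int_0^T\|b\|^2_{H^m(\Omega_j)}dt\Big).
\]

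\begin{prop}\label{P}
Let $m\ge3$ and $M>0$.
\begin{itemize}
\item[(a)] If $(Z,b)\in C_b^\infty$ solves \eqref{sys} on $[0,T]$ and $K_T\le M$, then
\[
N_m(Z,b)\le C_{m,M}(1+\|Z(0)\|_m).
\]
\item[(b)] Let $(Z^n,b^n)\in C_b^\infty$, $0\le n\le n_*$, have a common initial value $Z(0)$ and satisfy $K_T\le M$ and $b^n|_{\xi=0}=0$. Suppose that each pair with $n\ge1$ solves \eqref{lin}, with the preceding pair as $(\bar Z,\bar b)$. Then the same bound holds for $1\le n\le n_*$. The constant may depend on $(Z^0,b^0)$, but not on $n_*$.
\end{itemize}
\end{prop}

We write the proof for (b). Removing the bars and the indices gives (a). The formula for $b$ shows that $|b^n|\le C$.

\subsection{The basic energy estimate}

Let $\chi_j(\xi)=\chi(\xi-2j)$. In this subsection $\|\cdot\|$ is the norm of $L^2(\Omega_j)$.

\begin{lemm}\label{L1}
Let $T\le1$, $K_T(\bar Z,\bar b)\le M$, $|\bar b|\le M$ and $\bar b|_{\xi=0}=0$. Suppose that on $\Omega_j$
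\[
\bar DV=\bar qB_\xi+F,\qquad B=\bar r\bar qV_\xi+G,
\]
and that $VB=0$ on $\xi=0$ if $j=0$. Then
\[
\sup_t\|\chi_jV\|^2+\int_0^T\|\chi_jB\|^2\le C_M\|V(0)\|^2+C_M\sqrt T\Big(\sup_t\|(V,G)\|^2+\int_0^T\|F\|^2\Big).
\]
If instead $\bar DV=F$, the same holds with $B$ and $G$ omitted.
\end{lemm}

\begin{proof}
Multiply by $\chi_j^2V$, integrate by parts and use $\bar qV_\xi=(B-G)/\bar r$. No boundary term appears, and
\[
\frac12\frac d{dt}\|\chi_jV\|^2+\int\chi_j^2\frac{B(B-G)}{\bar r}
=\int\Big(\frac{a_x+\bar b_\xi}2\chi_j^2+\bar b\chi_j\chi_j'\Big)V^2-\int(\chi_j^2\bar q)_\xi VB+\int\chi_j^2FV .
\]
The function $\bar r$ lies between positive constants, and $|(\chi_j^2\bar q)_\xi|\le C\chi_j$. Also $\int_0^T\|\bar b_\xi\|_{L^\infty(\Omega_j)}\le M\sqrt T$. Apply Young's inequality and integrate in time. The pure transport case is the same computation without $B$.
\end{proof}

\subsection{Boundary reduction}

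Below, $\p$ is a spatial derivative. Inside a product, each $Z$ denotes a component of some iterate and each $b$ denotes some $b^n$. The functions $Z^0,b^0$ are counted as $C_b^\infty$ coefficients.

For $k\ge0$, let $\cP_k$ consist of the finite sums of products
\[
c\prod_i\p^{\alpha_i}Z,\qquad c\in C_b^\infty,\qquad \sum_i(|\alpha_i|-1)_+\le k .
\]
On $\Omega_0$ we also allow factors $1/q$ and $1/r$. Let $\cP_{-1}$ consist of such sums containing no derivative of $Z$. For $k\ge0$, let $\cQ_k$ be spanned by $\cP_k$ and the terms $p\,\p^\alpha b$ with $1\le|\alpha|\le k+1$ and $p\in\cP_{k+1-|\alpha|}$.

Since $b\in\cP_0$, the Leibniz rule gives, for $k,l\ge0$,
\begin{equation}\label{rules}
\p\cP_{k-1}\subset\cP_k,\qquad \p\cQ_k\subset\cQ_{k+1},\qquad \cQ_k\subset\cP_{k+1},\qquad \cP_k\cQ_l\subset\cQ_{k+l}.
\end{equation}
Put $N=\max_{1\le n\le n_*}N_m(Z^n,b^n)$. Apply \eqref{Mo} to the factors $\nabla Z$ and $\nabla b$. For $p\in\cP_{m-1}$ and $p'\in\cQ_{m-1}$ it gives
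\begin{equation}\label{tame}
\sup_t\|p\|_{L^2(\Omega_j)}+\|p'\|_{L^2((0,T)\times\Omega_j)}\le C(1+N).
\end{equation}
Indeed, $p'$ is linear in the derivatives of $b$, and $\|\nabla b\|_{L^\infty(\Omega_j)}$ is bounded in $L^2(0,T)$. Every expression used below has a number of terms and factors bounded in terms of $m$. Hence the constants do not depend on $j$ or $n$.

\begin{lemm}\label{L2}
One has $\p_t\cP_k\subset\cQ_{k+1}$ for $k\ge-1$. Let $A=\bar r\bar q^2$. On $\Omega_0$, for every $l\ge0$,
\begin{equation}\label{red}
\p_t^lb=A^l(\p_\xi^{2l}b-\Psi_l)=A^l\,\bar r\bar q\,(\p_\xi^{2l+1}q-\Phi_l),
\end{equation}
where $\Phi_l\in\cP_{2l-1}$, $\Psi_0=0$, and $\Psi_l\in\cQ_{2l-2}$ for $l\ge1$.
\end{lemm}

\begin{proof}
By \eqref{lin}, $\p_tZ\in\cQ_0$, so $\p_t\p^\alpha Z\in\cQ_{|\alpha|}$. This proves the first assertion.

Modulo $\cQ_0$ we have
\[
\p_tb\equiv\bar r\bar q\,\p_tq_\xi\equiv Ab_{\xi\xi}-\bar r\bar q\,(aq_{x\xi}+\bar bq_{\xi\xi}).
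\]
Since $\bar r\bar q\,\p q_\xi-\p b\in\cP_0$, it follows that $\p_tb-Ab_{\xi\xi}\in\cQ_0$. In particular $\p_tb\in\cQ_1$. With \eqref{rules} this gives $\p_t\cQ_k\subset\cQ_{k+2}$.

Suppose that $\p_t^lb-A^l\p_\xi^{2l}b\in\cQ_{2l-2}$ for some $l\ge1$. Differentiate in $t$, and use $\p_tA\in\cP_1$ and $\p_\xi^iA\in\cP_{i-1}$. The result is $\p_t^{l+1}b-A^{l+1}\p_\xi^{2l+2}b\in\cQ_{2l}$. By induction we obtain the first equality in \eqref{red}. The second follows from $\p_\xi^{2l}b-\bar r\bar q\,\p_\xi^{2l+1}q\in\cP_{2l-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

Assume first that $T\le1$. Fix $j$, an iterate $(Z,b)$ with $n\ge1$, and $\alpha=(\alpha_1,\alpha_2)$ with $|\alpha|\le m$. Define
\[
(\Phi,\Psi)=\begin{cases}(\p_x^{\alpha_1}\Phi_l,\,0),&j=0,\ \alpha_2=2l+1,\\ (0,\,\p_x^{\alpha_1}\Psi_l),&j=0,\ \alpha_2=2l,\\ (0,0),&j\ge1,\end{cases}
\qquad V=\p^\alpha q-\Phi,\quad B=\p^\alpha b-\Psi .
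\]
Then $\Phi\in\cP_{m-2}$ and $\Psi\in\cQ_{m-2}$. Since $\p_t^lb=0$ on $\xi=0$, identity \eqref{red} gives $VB=0$ there when $j=0$.

Applying $\p^\alpha$ to \eqref{lin} yields the system of Lemma \ref{L1}, with
\begin{align*}
F&=[\p^\alpha,\bar q]b_\xi+\p^\alpha(\bar qa_x)-[\p^\alpha,a]q_x-[\p^\alpha,\bar b]q_\xi-\bar D\Phi+\bar q\Psi_\xi,\\
G&=[\p^\alpha,\bar r\bar q]q_\xi+\p^\alpha\beta(\bar Z)+\bar r\bar q\,\Phi_\xi-\Psi .
\end{align*}
By \eqref{rules} and Lemma \ref{L2}, $F\in\cQ_{m-1}$ and $V,G\in\cP_{m-1}$. Likewise
\[
\bar D\p^\alpha\theta=\p^\alpha(\bar b\bar\theta+u_e\p_xr_e)-[\p^\alpha,a]\theta_x-[\p^\alpha,\bar b]\theta_\xi\in\cQ_{m-1}.
\]
Let $E=1+\max_{n\ge1}\|Z^n(0)\|_m$. Because $\p_t\Phi\in\cQ_{m-1}$ and $\Psi\in\cP_{m-1}$, estimate \eqref{tame} gives
\[
\sup_t\|\Phi\|_{L^2(\Omega_0)}+\|\Psi\|_{L^2((0,T)\times\Omega_0)}\le CE+C\sqrt T(1+N).
\]
Now apply Lemma \ref{L1} and \eqref{tame}, sum over $\alpha$, and take the supremum over $j$ and $n$. Each $\Omega_j$ is covered by three of the sets $\{\chi_i=1\}$, so
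\[
N^2\le CE^2+C\sqrt T(1+N)^2 .
\]
Thus $N\le CE$ if $T$ is small in terms of $C$. Repeating this on finitely many consecutive time intervals proves the proposition. \qed

\medskip
Two further facts are needed for continuity arguments. Set
\[
I_T=\sup_{t\le T}\|Z(t)-Z(0)\|_\Lip+\sup_j\|\nabla b\|_{L^2(0,T;L^\infty(\Omega_j))}.
\]
In the setting of Proposition \ref{P} we have $|b|\le C$ and $|\p_tZ|\le C(1+|\nabla b|)$. So for $T\le1$, both $\|Z(t)-Z(0)\|_0$ and $\|b\|_{L^2((0,T)\times\Omega_j)}$ are at most $C\sqrt T$. By \eqref{GN} and H\"older's inequality in time,
\begin{equation}\label{inc}
I_T\le CT^{1/6}N_3(Z,b)^{2/3}.
\end{equation}
Also, it is immediate from the definitions that for each $L$ there is $\e_L\in(0,\min(1,T_e))$ such that
\begin{equation}\label{boot}
K_0\le L,\quad T\le\e_L,\quad I_T\le\e_L\qquad\Longrightarrow\qquad K_T\le L+1 .
\end{equation}

\subsection{Estimate of differences}

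\begin{lemm}\label{L3}
For $i=1,2$ let $(Z_i,b_i)$ solve \eqref{lin} with coefficients $(\bar Z_i,\bar b_i)$. Assume $T\le1$, $|\bar b_i|\le M$, and $K_T\le M$ for all four pairs. Writing $\delta$ for differences, we have
\[
N_0(\delta Z,\delta b)^2\le C_M\|\delta Z(0)\|_0^2+C_M\sqrt T\big(N_0(\delta Z,\delta b)^2+N_0(\delta\bar Z,\delta\bar b)^2\big).
\]
Consequently, two solutions of \eqref{sys} with $K_T\le M$ satisfy $N_0(\delta Z,\delta b)\le C_M\|\delta Z(0)\|_0$, for any $T\le T_e$.
\end{lemm}

\begin{proof}
The pair $(V,B)=(\delta q,\delta b)$ satisfies the system of Lemma \ref{L1} with coefficients $(\bar Z_1,\bar b_1)$ and
\[
F=\delta\bar q\,(\p_\xi b_2+a_x)-\delta\bar b\,\p_\xi q_2,\qquad |G|\le C|\delta\bar Z| .
\]
Moreover $|\bar D_1\delta\theta|\le C(|\delta\bar b|+|\delta\bar\theta|)$. The bound on $K_T$ puts all first derivatives of $Z_i$, including $\p_tZ_i$, in $L^2_tL^\infty_{\rm loc}$. This justifies the integrations by parts, and Lemma \ref{L1} gives the first claim. For the second, remove the bars and subdivide the time interval.
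\end{proof}

\section{Existence and uniqueness for general outer flows}\label{S4}

\subsection{Smooth solutions}

Call $Z_0$ \emph{admissible} if $Z_0\in C_b^\infty$, $\inf q_0>0$, $\inf r_0>0$, and all compatibility conditions hold.

\begin{lemm}\label{L4}
For admissible data, \eqref{sys} has a $C_b^\infty$ solution on some interval $[0,T]$. It can be continued within $[0,T_e]$ as long as $K_T$ stays bounded.
\end{lemm}

\begin{proof}
\textbf{Step 1: the iteration.} The equations determine the Taylor series of $(Z,b)$ at $t=0$. Borel's construction gives $(Z^0,b^0)\in C_b^\infty$ with this series. It satisfies $b^0|_{\xi=0}=0$, because every Taylor coefficient of $b$ vanishes there.

Let $(\bar Z,\bar b)\in C_b^\infty$ have the same series, with $\bar b|_{\xi=0}=0$ and $\bar q,\bar r\ge c>0$. We solve \eqref{lin}. The equation for $\theta$ is solved along characteristics. Write $q=q^0+c_0(t,x)\xi\chi(\xi)+V$, where $c_0$ is chosen to make the boundary condition homogeneous. Then
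\[
V_t+aV_x=(AV_\xi)_\xi+c_1V_\xi+F,\qquad V_\xi|_{\xi=0}=0,\qquad V(0)=0 .
\]
All coefficients are in $C_b^\infty$, $\inf A>0$, and $c_0,F$ vanish to infinite order at $t=0$.

Add $\e V_{xx}$ on the right. The problem is now uniformly parabolic with $C_b^\infty$ coefficients, and is compatible to all orders. It therefore has a $C_b^\infty$ solution \cite[Chapter IV]{LSU}, which vanishes to infinite order at $t=0$.

The operators $\p_t^i\p_x^k$ preserve the initial and boundary conditions. Their commutators with $a\p_x$ are tangential operators of order at most $i+k$. Their commutators with $A\p_\xi$ and $c_1\p_\xi$ involve only $\p_\xi$ of tangential derivatives of lower order. Use the $L^2$ energy estimate with weight $e^{-|\xi-2j|}$ and induct on $i+k$. This bounds $\p_t^i\p_x^kV$ and $\p_t^i\p_x^kV_\xi$ in $L^2((0,T)\times\Omega_j)$, uniformly in $\e\le1$ and $j$. The equation then bounds all further normal derivatives.

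Letting $\e\to0$ gives $(Z,b)\in C_b^\infty$, again with the prescribed Taylor series. This defines the iterates $(Z^n,b^n)$.

\textbf{Step 2: convergence.} Let $L=K_0$ and $M=L+2$. For small $T$ the zeroth iterate satisfies $K_T\le M$ and $q\ge\frac12\inf q_0$. Suppose that this holds for all iterates before the $n$th.

On any interval $[0,T']\subset[0,T]$ where the $n$th iterate has $K_{T'}\le M$, Proposition \ref{P}(b) and \eqref{inc} give $I_{T'}\le CT^{1/6}$, with $C$ independent of $n$. Fix $T\le\e_L$ with $CT^{1/6}\le\min(\e_L,\frac12\inf q_0)$. Then \eqref{boot} and continuity show that both bounds hold on $[0,T]$.

Proposition \ref{P}(b) now bounds the iterates in every $H^m_\ul$, and the equations bound their time derivatives. After decreasing $T$, Lemma \ref{L3} shows that they converge in the norm $N_0$. The limit is a $C_b^\infty$ solution.

\textbf{Step 3: continuation.} Suppose that $K_T$ is bounded for $T<T_*$. By Proposition \ref{P}(a), the solution extends in $C_b^\infty$ to $[0,T_*]$. The equation $D\log q=b_\xi+a_x$ gives $\inf q(T_*)>0$. So $Z(T_*)$ is admissible, and Steps 1 and 2 can be repeated. The Taylor series at $T_*$ match, so the continued solution is smooth.
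\end{proof}

\subsection{Local-in-time existence}

By Lemma \ref{LB}(i), there are admissible data $Z_{0,n}$, $n\ge n_1$, with
\begin{equation}\label{data}
\|Z_{0,n}-Z_0\|_0\le C2^{-ns},\qquad \|Z_{0,n}\|_3\le C2^{n(3-s)},\qquad K_0(Z_{0,n})\le L .
\end{equation}
Here $C,L,n_1$ depend only on the quantities listed in Theorem \ref{T1}. Let $(Z_n,b_n)$ be the corresponding smooth solutions, and put $M=L+2$.

\textbf{Step 1: a common life-span.} As long as the solutions involved satisfy $K_T\le M$, Proposition \ref{P}(a) and Lemma \ref{L3} give
\begin{equation}\label{dy}
N_3(Z_n,b_n)\le C2^{n(3-s)},\qquad N_0(Z_{n+1}-Z_n,b_{n+1}-b_n)\le C2^{-ns}.
\end{equation}
By \eqref{GN} and \eqref{inc}, it follows that
\begin{gather}
\sup_t\|Z_{n+1}-Z_n\|_\Lip+\sup_j\|\nabla(b_{n+1}-b_n)\|_{L^2(0,T;L^\infty(\Omega_j))}\le C_12^{-n(s-2)},\label{cau}\\
I_T(Z_n,b_n)\le C_1T^{1/6}2^{2n(3-s)/3}.\notag
\end{gather}
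Since $s>2$, we can choose $n_0\ge n_1$, and then $T\le\e_L$, so that
\[
2C_1\sum_{n\ge n_0}2^{-n(s-2)}\le\frac{\e_L}2,\qquad C_1T^{1/6}2^{2n_0(3-s)/3}\le\frac{\e_L}2 .
\]
We claim that every $Z_n$ with $n\ge n_0$ exists on $[0,T]$ and has $K_T\le M$. Assume this for the indices $n_0,\dots,n-1$; the assumption is empty if $n=n_0$. On any subinterval $[0,T']$ where $Z_n$ has $K_{T'}\le M$, summing \eqref{cau} from $n_0$ gives $I_{T'}(Z_n,b_n)\le\e_L$. Hence $K_{T'}\le M-1$ by \eqref{boot}. Continuity and Lemma \ref{L4} prove the claim.

\textbf{Step 2: the limit.} By \eqref{cau}, $Z_n$ converges in $C([0,T];C_b^1)$, $b_n$ converges uniformly, and $\nabla b_n$ converges in $L^2_tL^\infty(\Omega_j)$. The limit solves \eqref{sys} and has $K_T\le M$. By \eqref{dy} and the definition of the norm, $Z\in L^\infty(0,T;B^s_\ul)$.

Since $|b_n|\le C$, a characteristic of $(a,b_n)$ moves a bounded distance in $\xi$ and meets a bounded number of the $\Omega_j$. Along it, $\int_0^T|\p_\xi b_n+a_x|\,dt\le C$. The first equation of \eqref{sys} therefore gives, in the limit,
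\begin{equation}\label{pos}
C^{-1}\inf_{x',\,|\xi'-\xi|\le C}q_0(x',\xi')\le q(t,x,\xi)\le C\sup_{x',\,|\xi'-\xi|\le C}q_0(x',\xi').
\end{equation}
In particular $q>0$. By Section \ref{S2} we obtain a monotone classical solution of \eqref{Pr}. This proves Theorem \ref{T1}(i).

\subsection{Uniqueness and higher regularity}

A monotone classical solution with $K_T<\infty$ solves \eqref{sys}, and is recovered from $Z$ through $Y$. So Theorem \ref{T1}(ii) follows from Lemma \ref{L3}.

For (iii), let $T$ be chosen from the start for the given bound on $\|Z_0\|_{B^s_\ul}+K_0$ increased by one. Lemma \ref{LB}(ii) gives admissible data that are bounded in $H^m_\ul$ and converge to $Z_0$ in $L^2_\ul$. Since $\|f\|_{B^s_\ul}\le\|f\|_0^{1-s/3}\|f\|_3^{s/3}$, they also converge in $B^s_\ul$. By (i), the corresponding solutions eventually exist on $[0,T]$ with $K_T\le M$. They are smooth by (ii) and Lemma \ref{L4}, and bounded in $L^\infty(0,T;H^m_\ul)$ by Proposition \ref{P}(a). They converge to $Z$ by Lemma \ref{L3}. This completes the proof of Theorem \ref{T1}. \qed

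\section{Global weak solutions for a constant outer flow}\label{S5}

In this section $\nabla$ and $\Delta$ act in $(x,\eta)$. The unknowns are $f=1/w$ and $\mu=\rho/w$. The equations \eqref{Cr} express the conservation of the area $f\,dx\,d\eta$ and of the mass $\mu\,dx\,d\eta$, under the velocity field $(\eta,ww_\eta/\rho)$.

\subsection{A kinetic div--curl lemma}

\begin{lemm}\label{L5}
Let $0\le\e_n\le1$. Let $f_n,g_n,F_n,\mu_n,h_n,G_n$ be real functions supported in a fixed compact subset of $\mathbb R_t\times\T\times\mathbb R_\eta$, with
\[
\cL f_n+\p_\eta g_n=\e_n\Delta f_n+F_n,\qquad \cL\mu_n+\p_\eta h_n=\e_n\Delta\mu_n+G_n .
\]
Assume that these six sequences, $\p_\eta f_n$ and $\sqrt{\e_n}\,\nabla(f_n,\mu_n)$ are bounded in $L^2$. Then $(f_n)$ is precompact in $L^2$. If $g_n\rightharpoonup g$ and $\mu_n\rightharpoonup\mu$, then $\int g_n\mu_n\to\int g\mu$.
\end{lemm}

\begin{proof}
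We drop the index $n$ and take the Fourier transform $(x,\eta)\mapsto(k,\zeta)$. Then $\cL$ becomes $\p_t-k\p_\zeta$. Fix $R\ge1$, and put $L=R+|k|^{2/5}$ and $\chi_L=\chi(\zeta/L)$.

For fixed $k$, the derivatives $\p_\zeta\hat f$ and $\p_\zeta\hat\mu$ are bounded in $L^2$, because the supports are compact. By the equations, $\hat f$ and $\hat\mu$ are then bounded in $H^1_{\rm loc}(dt\,d\zeta)$. This justifies the computations below, in which integrals are over $(t,\zeta)$.

\textbf{Step 1: low frequencies.} Let $\Lambda=|k|^{1/2}$, and take $|k|$ so large that $\Lambda\ge L$. Let $\psi(\zeta)$ be the odd primitive of $\chi(\zeta/L)-(L/\Lambda)\chi(\zeta/\Lambda)$. It is supported in $|\zeta|\le2\Lambda$, and $|\psi|\le CL$. Multiply
\[
(\p_t-k\p_\zeta)|\hat\mu|^2=2\,{\rm Re}\big[(\hat G-\ii\zeta\hat h)\bar{\hat\mu}\big]-2\e(k^2+\zeta^2)|\hat\mu|^2
\]
by $\psi/k$ and integrate. This gives
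\[
\int\chi_L|\hat\mu|^2\le\frac L\Lambda\int|\hat\mu|^2+\frac{CL}{|k|}\int\Big(|\hat G||\hat\mu|+\Lambda|\hat h||\hat\mu|+\e(k^2+\zeta^2)|\hat\mu|^2\Big).
\]
The sum over $|k|\ge k_0$ is at most $C\sup_{|k|\ge k_0}L|k|^{-1/2}$. This tends to $0$ as $k_0\to\infty$, uniformly in $n$. For each of the finitely many remaining $k$, Rellich's theorem applies. Hence $\chi_L\hat\mu_n$ is precompact in $L^2$.

The same holds for $\chi_L\hat f_n$. Since $\|(1-\chi_L)\hat f_n\|_{L^2}\le C/R$ and $R$ is arbitrary, $(f_n)$ is precompact.

\textbf{Step 2: high frequencies.} Let $\omega=(1-\chi_L)/\zeta$. Multiply the equation for the product $\hat f\bar{\hat\mu}$ by $\omega$ and integrate:
\[
\ii\int(1-\chi_L)\hat g\bar{\hat\mu}
=\ii\int(1-\chi_L)\hat f\bar{\hat h}-\int k\,\p_\zeta\omega\,\hat f\bar{\hat\mu}
+\int\omega\Big(\hat F\bar{\hat\mu}+\hat f\bar{\hat G}-2\e(k^2+\zeta^2)\hat f\bar{\hat\mu}\Big).
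\]
Sum over $k$. The first and third terms on the right are $O(1/R)$, since $\zeta\hat f$ is bounded in $L^2$ and $|\omega|\le1/R$. For the second, note that $\omega$ is supported in $|\zeta|\ge L$ and that $|k|\le L^{5/2}$. Thus
\[
|k\,\p_\zeta\omega|\le C|k|L^{-3}|\zeta|\le CR^{-1/2}|\zeta| .
\]
Therefore $\sum_k\int(1-\chi_L)\hat g_n\bar{\hat\mu}_n=O(R^{-1/2})$, uniformly in $n$. By Step 1, $\sum_k\int\chi_L\hat g_n\bar{\hat\mu}_n$ converges to the same expression for the weak limits. Now let $R\to\infty$.
\end{proof}

\subsection{The approximate system and its estimates}

Let $M=\|w_0\|_{L^\infty}$, $0<\delta<\min(1,M)$ and $0<\e\le\delta^2$. On $(0,1/\e)\times S$ consider
\begin{equation}\label{ap}
\cL f+g_\eta=\e\Delta f,\qquad \cL\mu+(\rho g)_\eta=\e\Delta\mu,\qquad g=-\frac{f_\eta}{\rho f^2},\qquad \rho=\frac\mu f .
\end{equation}
Initially $f=\min(1/w_0,1/\delta)$ and $\mu=\rho_0f$. At $\eta=1$ we impose $(f,\mu)=(1/\delta,\varrho_\infty/\delta)$. At $\eta=0$ we impose zero total flux.

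Solutions are variational: $f,\mu\in L^2_tH^1$, with time derivatives in $L^2_t\mathcal V'$, where $\mathcal V=\{\varphi\in H^1:\varphi|_{\eta=1}=0\}$. Linear uniformly parabolic problems in divergence form, with bounded coefficients, $L^2$ data and $L^2_t\mathcal V'$ source, are uniquely solvable in this class \cite[Chapter III]{LSU}. The usual chain rule holds in it.

\begin{lemm}\label{L6}
Problem \eqref{ap} has a solution with $1/M\le f\le1/\delta$ and $\rho_-\le\rho\le\rho_+$. With $w=1/f$, it satisfies
\begin{align}
&\frac d{dt}\int_S\frac{(w-\delta)^2}w+2\int_S\frac{ww_\eta^2}\rho+2\e\int_S\frac{|\nabla f|^2}{f^3}=0,\label{E1}\\
&\frac d{dt}\int_Sf(\rho-\varrho_\infty)^2+2\e\int_Sf|\nabla\rho|^2=0,\label{E2}\\
&\frac d{dt}\int_S\phi^4f^4+6\int_S\phi^4\frac{f_\eta^2}\rho\le C_\phi\Big(\int_S\phi^4f^4\Big)^{1/2}.\label{E3}
\end{align}
Here $\phi(\eta)\ge0$ is any smooth function vanishing near $1$, and $C_\phi$ is independent of $\e$ and $\delta$.
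\end{lemm}

\begin{proof}
Take $(\tilde f,\tilde\rho)$ in the closed convex subset of $L^2\times L^2$ defined by $1/M\le\tilde f\le1/\delta$ and $\rho_-\le\tilde\rho\le\rho_+$. Solve the first equation of \eqref{ap} with $g=-f_\eta/(\tilde\rho\tilde f^2)$. The weak maximum principle gives $1/M\le f\le1/\delta$. Then solve the second equation with flux $\tilde\rho g$.

Map $(\tilde f,\tilde\rho)$ to the pair formed by $f$ and the truncation of $\mu/f$ to $[\rho_-,\rho_+]$. This map is compact by the Aubin--Lions lemma. It is continuous by uniqueness for the linear problems. Schauder's theorem gives a fixed point.

At the fixed point, $z=\mu-\rho_+f$ solves $\cL z+((\tilde\rho-\rho_+)g)_\eta=\e\Delta z$, and $\tilde\rho=\rho_+$ on $\{z>0\}$. Testing with $z_+$ gives $z\le0$. Similarly $\mu\ge\rho_-f$. Hence $\tilde\rho=\mu/f$, and \eqref{ap} holds.

For \eqref{E1}, test the first equation with $\delta^2-f^{-2}$. For \eqref{E2}, put $\varsigma=\rho-\varrho_\infty$. Test the equation for $\mu-\varrho_\infty f$ with $2\varsigma$, test the equation for $f$ with $-\varsigma^2$, and add. The terms containing $g$ cancel.

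Finally, test the first equation with $4\phi^4f^3$, as in the local estimates for fast diffusion \cite{HP}. With $d=1/(\rho f^2)+\e$, Young's inequality gives
\[
\frac d{dt}\int\phi^4f^4+6\int\phi^4f^2d\,f_\eta^2\le C\int\phi^2\phi'^2f^4d .
\]
Since $\e f^2\le1$, we have $f^4d\le Cf^2$. This proves \eqref{E3}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\textbf{Step 1: $\e\to0$ with $\delta$ fixed.} By \eqref{E1} and \eqref{E2}, the functions $f$, $\mu$, $f_\eta$, $g$, $\rho g=w_\eta$ and $\sqrt\e\,\nabla(f,\mu)$ are bounded in $L^2$ on bounded time intervals. Multiply \eqref{ap} by $\varphi\in C_c^\infty((0,\infty)\times\T\times(0,1))$. The terms containing derivatives of $\varphi$ are bounded in $L^2$. So Lemma \ref{L5} applies to $\varphi f,\varphi g,\varphi\mu,\varphi w_\eta$.

Along a subsequence, $f^\e\to f$ almost everywhere and in $L^2_{\rm loc}$, and $(g^\e,\mu^\e,w^\e_\eta)\rightharpoonup(g,\mu,w_\eta)$ with $w=1/f$. Since $g^\e\mu^\e=f^\e w^\e_\eta$, the lemma gives
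\[
\int\varphi^2g\mu=\lim\int\varphi^2f^\e w^\e_\eta=\int\varphi^2fw_\eta .
\]
As $\varphi$ is arbitrary, $g=w_\eta/\rho$, where $\rho=\mu/f$. The equations are linear in $f,\mu,g,w_\eta$. Their weak formulations therefore pass to the limit, including the initial condition and the condition at $\eta=0$.

The pointwise bounds persist. So do the bounds obtained by integrating \eqref{E1}--\eqref{E3} in time and dropping the terms with $\e$. Indeed, $\rho^\e=\mu^\e w^\e\rightharpoonup\rho$, and the relevant integrands $(\p_\eta w^{3/2})^2/\rho$, $f_\eta^2/\rho$ and $(\mu-\varrho_\infty f)^2/f$ are jointly convex. Finally, $w^{3/2}$ has trace $\delta^{3/2}$ on $\eta=1$.

\textbf{Step 2: $\delta\to0$.} By \eqref{E3}, $f$ is bounded in $L^4_{\rm loc}([0,\infty)\times S)$, and $f_\eta$ is bounded in $L^2_{\rm loc}([0,\infty)\times S)$. Also $\mu\le\rho_+f$ and $|w_\eta|\le M^2|f_\eta|$. We can thus repeat Step 1, now using Lemma \ref{L5} with $\e_n=0$.

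The limit satisfies the weak formulation and the pointwise bounds. It has $w>0$ almost everywhere, because $f\in L^4_{\rm loc}$. By \eqref{E1}, $\p_\eta w^{3/2}$ converges weakly in $L^2$, so the limiting trace of $w^{3/2}$ on $\eta=1$ is zero. The initial integrals in \eqref{E1} and \eqref{E2} are at most the right-hand sides of \eqref{en}. Lower semicontinuity then gives \eqref{en}. \qed

\section{Loss of monotonicity}\label{S6}

We prove Theorem \ref{T3}. For an $x$-independent solution, $v=0$ and $\rho=\rho_0$. So $z=u-u_e$ solves
\[
\rho_0z_t-z_{yy}=2\kappa\yy^{-\nu},\qquad z|_{y=0}=-1-2t,\qquad z|_{t=0}=-\yy^{-1}.
\]
With $\lambda=8/(1-\kappa)$, set
\[
\underline z=2\kappa t\yy^{-\nu}-\yy^{-1}-e^{\lambda t}\yy^{-1-\nu}.
\]
Since $1-\kappa\le\rho_0\le1$ and $(1+\nu)(2+\nu)\le6$,
\[
\rho_0\underline z_t-\underline z_{yy}\le2\kappa\yy^{-\nu}+2\yy^{-3}-2e^{\lambda t}\yy^{-1-\nu}\le2\kappa\yy^{-\nu}.
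\]
Also $\underline z\le z$ at $t=0$, and at $y=0$ because $e^{\lambda t}\ge4t$. The comparison principle for bounded solutions gives $z\ge\underline z$.

Hence $u>u_e$ for large $y$ if $\nu<1$ and $t>0$, or if $\nu=1$ and $2\kappa t>1$. A monotone solution has $u<u_e$, so $u$ is not monotone at these times.

If $\nu=1$, then $q_0=e^{-\xi}$, $\theta_0=\kappa/(1-\kappa e^{-\xi})$ and $\p_y^2u_0(0)=-2=P$. So Theorem \ref{T1} applies. By uniqueness, any continuation in its class is independent of $x$, and the last assertion follows. \qed

\appendix
\section{Sobolev inequalities and examples of data}\label{AppA}

We use the following standard inequalities on $\Omega_j$, with constants independent of $j$; see \cite[Chapter 13]{Tay}:
\begin{gather}
\Big\|\prod_i\p^{\alpha_i}f_i\Big\|_{L^2}\le C\sum_i\|f_i\|_{H^k}\prod_{i'\ne i}\|f_{i'}\|_{L^\infty}\qquad\text{if }\sum_i|\alpha_i|\le k,\label{Mo}\\
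\|f\|_{W^{1,\infty}}\le C\|f\|_{L^2}^{1/3}\|f\|_{H^3}^{2/3}.\label{GN}
\end{gather}
On $\Omega_0$ we also use the trace bounds, for $k\ge1$,
\begin{equation}\label{tr}
\|f|_{\xi=0}\|_{L^2}\le C\|f\|_{L^2}^{1/2}\|f\|_{H^1}^{1/2},\qquad \|f|_{\xi=0}\|_{H^{k-1/2}}\le C\|f\|_{H^k}.
\end{equation}

\begin{proof}[Proof of Remark \ref{R1}]
In the algebraic case $u_e-u_0\asymp\yy^{1-\sigma}$. So $\xi=(\sigma-1)\log\yy+O(1)$ and $\yy\p_y\xi\asymp1$. The map $(x,\log\yy)\mapsto(x,\xi)$ and its inverse have bounded derivatives of orders one to three. The functions $q_0$ and $\theta_0$ have bounded derivatives up to order three in $(x,\log\yy)$. Hence $Z_0\in W^{3,\infty}\subset B^s_\ul$. In the exponential case, argue with $y$ in place of $\log\yy$.

For the data of \cite[Theorem 1.1]{GPY}, the bounds on $u_0$ in Remark \ref{R1} are assumed for $|\alpha|\le2$. By Sobolev embedding they hold for $|\alpha|=3$ with $\sigma$ replaced by the weight $\gamma>3/2$ of that theorem. Sobolev embedding also gives the bounds on $\rho_0$ for $|\alpha|\le3$, with an extra factor $\yy^{-1}$. So the derivatives of $Z_0$ up to order two are $O(\yy^{-1})$, and those of order three grow at most polynomially in $y$. That is,
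\[
\|Z_0\|_{H^2(\Omega_j)}\le Ce^{-cj},\qquad \|Z_0\|_{H^3(\Omega_j)}\le Ce^{Cj}.
\]
Interpolation gives $Z_0\in H^s_\ul$ for $s>2$ close to $2$.
\end{proof}

\section{Compatibility of the initial data}

\begin{lemm}\label{LB}
Let $Z_0$ be as in Theorem \ref{T1}.
\begin{itemize}
\item[(i)] There are admissible data satisfying \eqref{data}.
\item[(ii)] Under the hypotheses of Theorem \ref{T1}(iii), there are admissible data that are bounded in $H^m_\ul$ and converge to $Z_0$ in $L^2_\ul$.
\end{itemize}
\end{lemm}

\begin{proof}
By \eqref{red}, the compatibility condition of order $l$ says that the defect $d_l=(\p_\xi^{2l+1}q-\Phi_l)|_{\xi=0}$ vanishes. The term $\Phi_l$ contains derivatives of order at most $2l$. For $d\in C^\infty(\T)$ and $\lambda\ge1$ put
\[
E_l^\lambda d=\sum_k\hat d(k)e^{\ii kx}\frac{\xi^{2l+1}}{(2l+1)!}\chi\big((\lambda+|k|)\xi\big).
\]
This function is supported in $\overline{\Omega_0}$. Its only nonzero normal derivative at $\xi=0$ is the one of order $2l+1$, which equals $d$. By scaling,
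\begin{equation}\label{lift}
\|E_l^\lambda d\|_i^2\le C\sum_k(\lambda+|k|)^{2i-4l-3}|\hat d(k)|^2 .
\end{equation}
Subtracting $E_l^\lambda d_l$ from $q$ enforces the condition of order $l$ and preserves those of lower order.

By \eqref{lift}, $\|E_l^\lambda d\|_{2l+1}\to0$ as $\lambda\to\infty$. So, for smooth data, all conditions with $2l+1\ge m$ can be enforced successively, by a series that converges in $C_b^\infty$ and is arbitrarily small in $H^m_\ul$. It remains to treat the orders with $2l+1<m$, taking $m=3$ in (i).

(i) The definition of $B^s_\ul$, followed by a mollification at a very small scale, gives $Z_n\in C_b^\infty$ with the first two bounds in \eqref{data}. Interpolating the bounds for $Z_{n+1}-Z_n$ and summing, we get
\begin{equation}\label{err}
\|Z_n-Z_0\|_i\le C2^{-n(s-i)}\quad(i\le2),\qquad \|Z_n-Z_0\|_\Lip\le C2^{-n(s-2)}.
\end{equation}

We first make $q_n$ positive. Cover $\Omega$ with bounded overlap by squares $Q$ of side comparable to $2^{-n}$. Take a subordinate partition of unity $(\varphi_Q)$ with $|\p^\alpha\varphi_Q|\le C_\alpha2^{n|\alpha|}$. With $e=q_n-q_0$, add to $q_n$ the function
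\[
2^{-ns}+\sum_Q\varphi_Q\sup_Q|e| .
\]
The new $q_n$ is at least $q_0+2^{-ns}$. Sobolev's inequality on $Q$ gives $\sup_Q|e|^2\le C2^{2n}\int_Q(e^2+2^{-4n}|\nabla^2e|^2)$. So the added function has $H^i_\ul$ norm at most $C2^{-n(s-i)}$ for $i\le3$, and all previous bounds persist.

Next, the defect $d_0=(\p_\xi q_n-q_n-P/(u_eq_n))|_{t=\xi=0}$ would vanish if $q_n$ were replaced by $q_0$. By \eqref{tr}, \eqref{err} and \eqref{Mo},
\[
\|d_0\|_{L^2}\le C2^{-n(s-3/2)},\qquad \|d_0\|_{H^{3/2}}\le C2^{n(3-s)}.
\]
Subtract $E_0^{2^n}d_0$ from $q_n$. By \eqref{lift}, its $L^2$ norm is at most $C2^{-ns}$ and its $H^3$ norm is at most $C2^{n(3-s)}$.

Finally, enforce the conditions with $l\ge1$ by a correction of $H^3$ norm at most $2^{-ns}$. The last two corrections are supported where $q_0\ge1/K_0$, and are $O(2^{-n(s-2)})$ in the Lipschitz norm. For large $n$ the data are therefore admissible and satisfy \eqref{data}.

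(ii) Mollify $Z_0$ with a nonnegative kernel that samples only larger values of $\xi$, and add to $q$ a positive constant tending to zero. The resulting data are bounded in $H^m_\ul$, and converge in $L^2_\ul$ and in $H^m(\Omega_0)$.

For $2l+1<m$, inequality \eqref{Mo} shows that $Z\mapsto\Phi_l$ is continuous near $Z_0$ from $H^m(\Omega_0)$ to $H^{m-2l}(\Omega_0)$. Hence $d_l\to0$ in $H^{m-2l-3/2}(\T)$. By \eqref{lift}, the successive corrections $E^1_ld_l$ tend to zero in $H^m$. The remaining conditions are enforced as above.
\end{proof}

\end{document}
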